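\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cech}{\check{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\id}{id}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Preimages of balls under monotone maps]
{Preimages of balls under monotone maps of finite distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

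\begin{abstract}
Let $f$ be a proper monotone $W^{1,n}_{\mathrm{loc}}$-surjection of finite
distortion between domains in $\mathbb{R}^n$, $n \geq 3$. A theorem of
Kangasniemi and Onninen states that preimages of balls under $f$ have trivial
real $k$-homology if $K_f \in L^{p(n,k)}_{\mathrm{loc}}$, for an explicit
exponent $p(n,k)$. We show that the statement is false when $k = (n \pm 1)/2$,
and we give a short proof of all its other cases. The proof yields more: the
homology vanishes in all positive degrees if $n$ is even and
$K_f \in L^1_{\mathrm{loc}}$, or if $n$ is odd and
$K_f \in L^{n/(n-1)}_{\mathrm{loc}}$. No exponent below $1$ suffices in any of
the degrees $1, \dots, n-2$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Omega$ and $\Omega'$ are domains in $\R^n$, $n \geq 3$. A map
$f \in W^{1,n}_\loc(\Omega, \R^n)$ is of \emph{finite distortion} if there is a
measurable $K \colon \Omega \to [1, \infty)$ with
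\[
	\abs{Df(x)}^n \leq K(x) J_f(x) \quad \text{for a.e.\ } x \in \Omega,
\]
where $\abs{Df}$ is the operator norm and $J_f = \det Df$. We write $K_f$ for
the least such function. A continuous map $f \colon \Omega \to \Omega'$ is
\emph{monotone} if its fibers $f^{-1}\{y\}$ are connected, and \emph{proper} if
compact sets have compact preimages.

Kangasniemi and Onninen \cite{KO} asked how the integrability of $K_f$ restricts
the topology of the fibers of such maps. For $k \in \{1, \dots, n-2\}$, put
\[
	p(n,k) = \begin{cases}
		\frac{n-k-1}{k+1}, & k < \frac{n}{2},\\
		1, & k = \frac{n}{2},\\
		\frac{k-1}{n-k+1}, & k > \frac{n}{2}.
	\end{cases}
\]
Their main result \cite[Theorem 1.3]{KO} asserts that every proper monotone
surjection $f \colon \Omega \to \Omega'$ of finite distortion in
$W^{1,n}_\loc(\Omega, \R^n)$ satisfies
\begin{equation}\label{eq:claim}
	K_f \in L^{p(n,k)}_\loc(\Omega) \implies
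	H_k(f^{-1} B; \R) = \{0\} \text{ for all open balls } B \Subset \Omega'.
\end{equation}
Here $H_k$ is singular homology. All our references to \cite{KO} are to its
arXiv version.

The purpose of this paper is to give a simple proof of \eqref{eq:claim}. This
cannot be done for all $n$ and $k$, because \eqref{eq:claim} is false when
$k = (n \pm 1)/2$. We prove it in every other case, and in the false cases we
prove it with a corrected exponent.

\subsection{An example with figure-eight fibers}

In \cite[Theorem 1.2]{KO}, a monotone map of Bing \cite{Bing} with looped fibers
is realized in $\R^3$ with $K_f \in L^p_\loc$ exactly for $p < 1/2$. The
mechanism behind Bing's map is the collapse of a figure-eight on a torus. This
collapse can be carried out with less distortion, and in any dimension.

\begin{thm}\label{thm:example}
	Let $n \geq 3$ and $k \in \{1, \dots, n-2\}$. There exist a domain
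	$\Omega \subset \R^n$ and a locally Lipschitz, proper, monotone surjection
	$h \colon \Omega \to \R^n$ of finite distortion such that
	$K_h \in L^p_\loc(\Omega)$ for every $p < 1$, and
	\[
		H_k(h^{-1} \B^n(0,2); \R) \neq \{0\}.
	\]
\end{thm}

For $k = (n \pm 1)/2$ we have $p(n,k) = (n-1)/(n+1) < 1$, so this contradicts
\eqref{eq:claim}. The gap in \cite{KO} is in Lemma 2.6. That lemma concerns
forms of degree $j$ and assumes that $K_f \in L^{(j-1)/(n-j+1)}$. Its proof
applies \cite[Lemma 2.5]{KO} to a test form of degree $n-j$, which requires
$K_f \in L^{j/(n-j)}$. The proof of \eqref{eq:claim} uses
$j = \max(k, n-k)$, so the required integrability is available only when
$k = n/2$.

\subsection{Homological obstructions}

Our main result has one exponent for all degrees.

\begin{thm}\label{thm:main}
	Let $f \colon \Omega \to \Omega'$ be a proper monotone surjection of finite
	distortion in $W^{1,n}_\loc(\Omega, \R^n)$, $n \geq 3$. Suppose that
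	\[
		K_f \in L^p_\loc(\Omega), \quad \text{where } p = \begin{cases}
			1, & n \text{ even},\\
			\frac{n}{n-1}, & n \text{ odd}.
		\end{cases}
	\]
	Then $H_k(f^{-1} B; \R) = \{0\}$ for every $k \geq 1$ and every open ball
	$B \Subset \Omega'$. If $f$ is locally Lipschitz, then $p = 1$ suffices
	for odd $n$ as well.
\end{thm}

Together, the two theorems decide every case of \eqref{eq:claim}.

\begin{cor}\label{cor:decide}
	Let $n \geq 3$ and $k \in \{1, \dots, n-2\}$. The implication
	\eqref{eq:claim} holds for all proper monotone
	$W^{1,n}_\loc$-surjections of finite distortion if and only if
	$k \neq (n \pm 1)/2$.
\end{cor}

By Theorem \ref{thm:example}, the exponent $1$ in Theorem \ref{thm:main} is
sharp in each of the degrees $1, \dots, n-2$. We do not know whether the
exponent for odd $n$ is sharp.

\begin{qu}
	If $n$ is odd and $f$ is not locally Lipschitz, does Theorem
	\ref{thm:main} hold for some $p \in [1, n/(n-1))$?
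\end{qu}

\subsection{Idea of the proofs}

We apply analysis to forms of a single degree, $m = \lfloor n/2 \rfloor$. The
push-forward of a closed $m$-form is closed and square integrable. The wedge
product of two such forms is therefore stable under mollification, and
Poincar\'e duality shows that $f$ creates no cohomology in degree $m$. The other
degrees are handled by topology. The fibers have dimension at most $m$, so the
Mayer--Vietoris sequence carries the vanishing to the degrees above $m$.
Alexander duality then gives the degrees below $m$.

In particular, we never pull back a non-smooth primitive. We thus need neither
the Sobolev--Poincar\'e inequality for forms, nor the $L^p$- and conformal de
Rham theories of \cite{KO}, nor the sheaf theory behind them.

The use of push-forwards comes from \cite{KO}, and Section \ref{sect:forms}
reproves the small part of \cite[Section 2]{KO} that we need. Lemma
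\ref{lem:fibers} is an easy, non-borderline version of the fiber estimate of
Hencl and Koskela \cite{HK-paper}, which appears as \cite[Theorem 1.1]{KO}. The
subdivision in Lemma \ref{lem:cells} is a classical argument of Vietoris--Begle
type \cite{Begle}. Using duality to obtain half of the degrees from the other
half is familiar from the topology of maps between manifolds; see Lacher's
survey \cite{Lacher}. Our computation for odd $n$ is a linking argument in the
middle dimension, a device used for Sobolev homeomorphisms by Hencl and Mal\'y
\cite{HM}.

\section{Push-forwards of differential forms}\label{sect:forms}

In Sections \ref{sect:forms}--\ref{sect:proof}, the map $f$ is as in Theorem
\ref{thm:main}, and $m = \lfloor n/2 \rfloor$. We use the integrability
assumption only in the form
\begin{equation}\label{eq:hyp}
	K_f \in L^1_\loc(\Omega)
	\quad \text{and} \quad
	K_f \abs{Df}^{n-2m} \in L^1_\loc(\Omega).
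\end{equation}
For even $n$ the two conditions coincide. For odd $n$, the second one follows
from H\"older's inequality, or from the local boundedness of $Df$ in the
Lipschitz case.

We recall two standard facts on a continuous map
$g \in W^{1,n}_\loc(\Omega, \R^n)$ of finite distortion.
\begin{enumerate}
	\item[(A)] The map $g$ is differentiable a.e.\ and takes null sets to null
	sets \cite[Corollary 2.25 and Theorem 4.5]{HK-book}. Hence the area formula
	\[
		\int_E (u \circ g) J_g
		= \int_{\R^n} u(y) \, \#(E \cap g^{-1}\{y\}) \, dy
	\]
	holds for Borel sets $E \subset \Omega$ and Borel functions $u \geq 0$.
	\item[(B)] If $g$ is non-constant, has essentially bounded multiplicity,
	and satisfies $K_g \in L^{1/(n-1)}_\loc(\Omega)$, then $J_g > 0$ a.e. This
	is due to Koskela and Mal\'y \cite{KM}; see also
	\cite[Theorem 4.13]{HK-book}.
\end{enumerate}

Let $G$ be the Borel set of points where $f$ is differentiable and $J_f > 0$. A
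point of $G$ is isolated in its fiber, so by monotonicity it is the entire
fiber. By (A), the set $f(\Omega \setminus G)$ is null. Thus almost every point
of $\Omega'$ has exactly one preimage, and (B) shows that $\Omega \setminus G$
is null. The area formula now gives
\begin{equation}\label{eq:cov}
	\int_V \mu = \int_{f^{-1} V} f^* \mu
\end{equation}
for every open $V \subset \Omega'$ and every integrable or non-negative
measurable $n$-form $\mu$ on $V$.

For a smooth $m$-form $\omega$ on $f^{-1} V$, we define a measurable $m$-form
$f_* \omega$ almost everywhere on $V$ by
\[
	(f_* \omega)_{f(x)} = \bigl(Df(x)^{-1}\bigr)^* \omega_x,
	\qquad x \in G \cap f^{-1} V.
\]
By construction, $f^* f_* \omega = \omega$ almost everywhere.

\begin{lemma}\label{lem:push}
	Let $V \subset \Omega'$ be open, and let $\omega$ be a smooth $m$-form on
	$f^{-1} V$. Then $f_* \omega \in L^2_\loc(\wedge^m V)$. If $d\omega = 0$,
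	then $f_* \omega$ is weakly closed; that is,
	\[
		\int_V f_* \omega \wedge d\eta = 0
		\quad \text{for every } \eta \in C^\infty_c(\wedge^{n-m-1} V).
	\]
\end{lemma}
\begin{proof}
	On $G$, the product of the $m$ smallest singular values of $Df$ is at least
	$J_f / \abs{Df}^{n-m}$. Hence
	$\abs{f_* \omega} \circ f \leq \abs{\omega} \abs{Df}^{n-m} / J_f$. If
	$E \subset V$ is compact, then so is $f^{-1} E$, and \eqref{eq:cov} and
	\eqref{eq:hyp} yield
	\[
		\int_E \abs{f_* \omega}^2
		\leq \int_{f^{-1} E} \abs{\omega}^2 \frac{\abs{Df}^{2n-2m}}{J_f}
		= \int_{f^{-1} E} \abs{\omega}^2 K_f \abs{Df}^{n-2m} < \infty.
	\]

	Suppose then that $d\omega = 0$. Extend $\eta$ by zero to $\R^n$, and choose
	an open set $U$ with $f^{-1}(\spt \eta) \subset U \Subset f^{-1} V$. The
	mollifications $f_\eps$ converge to $f$ uniformly on $\overline{U}$ and in
	$W^{1,n}(U, \R^n)$. Since the compact set $f(\partial U)$ misses
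	$\spt \eta$, the form $f_\eps^* \eta$ vanishes near $\partial U$ for small
	$\eps$. By \eqref{eq:cov} and Stokes' theorem,
	\[
		\int_V f_* \omega \wedge d\eta
		= \int_U \omega \wedge f^* d\eta
		= \lim_{\eps \to 0} \int_U \omega \wedge d(f_\eps^* \eta) = 0.
		\qedhere
	\]
\end{proof}

\section{The dimension of the fibers}\label{sect:fibers}

For a compact $X \subset \R^n$, let $\cech^i(X)$ be its \v{C}ech cohomology with
real coefficients. This is the direct limit of the de Rham cohomologies of the
open neighborhoods of $X$. Thus a class is represented by a closed smooth form
near $X$, and the class is zero if the form is exact on a smaller neighborhood.
We refer to \cite[Chapter 6]{Spanier} and \cite[Chapter I]{BT} for the topology
used below.

We need two textbook facts on a compact set $X \subset \R^n$.
\begin{enumerate}
	\item[(C)] Let $1 < s < n$. Suppose that there are compactly supported
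	functions $v \in W^{1,s}(\R^n)$, equal to $1$ near $X$, with
	$\norm{\nabla v}_s$ arbitrarily small. Then $\cH^t(X) = 0$ for all
	$t > n - s$; see \cite[Section 4.7.2]{EG}.
	\item[(D)] If $\cH^{m+1}(X) = 0$, then $X$ has topological dimension at most
	$m$, and hence $\cech^i(X) = \{0\}$ for $i > m$; see
	\cite[Chapters VII and VIII]{HW}.
\end{enumerate}

\begin{lemma}\label{lem:fibers}
	For every $y \in \Omega'$ and $i > m$, we have
	$\cech^i(f^{-1}\{y\}) = \{0\}$.
\end{lemma}
\begin{proof}
	Fix a ball $B \Subset \Omega'$ centered at $y$. Since a point has zero
	$n$-capacity, there are $u \in C^\infty_c(B)$, equal to $1$ near $y$, with
	$\norm{\nabla u}_n$ arbitrarily small. The function $v = u \circ f$ has
	compact support in $f^{-1} B$ and equals $1$ near $f^{-1}\{y\}$. By the
	Cauchy--Schwarz inequality and \eqref{eq:cov},
	\[
		\int_\Omega \abs{\nabla v}^{\frac{n}{2}}
		\leq \int_{f^{-1} B}
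			\bigl((\abs{\nabla u}^n \circ f) J_f\bigr)^{\frac12} K_f^{\frac12}
		\leq \norm{\nabla u}_n^{\frac{n}{2}}
			\biggl(\int_{f^{-1} B} K_f\biggr)^{\frac12}.
	\]
	As $m + 1 > n/2$, the claim follows from (C) with $s = n/2$, and from (D).
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}

We start with the degree $m$.

\begin{lemma}\label{lem:middle}
	If $C \subset \Omega'$ is compact and $\cech^m(C) = \{0\}$, then
	$\cech^m(f^{-1} C) = \{0\}$.
\end{lemma}
\begin{proof}
	A proper map is closed, so every neighborhood of $f^{-1} C$ contains
	$f^{-1} V$ for some open $V$ with $C \subset V \subset \Omega'$. Hence it
	suffices to consider a closed smooth $m$-form $\alpha$ on such a set
	$f^{-1} V$.

	Let $V' \Subset V$ be a finite union of open balls that covers $C$. The de
	Rham cohomology of $V'$ is finite dimensional, and $\cech^m(C) = \{0\}$.
	Therefore $C$ has an open neighborhood $W \subset V'$ on which every closed
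	smooth $m$-form on $V'$ is exact. By Lemma \ref{lem:push}, the
	mollifications of $f_* \alpha$ are closed on $V'$ and converge to
	$f_* \alpha$ in $L^2(\wedge^m V')$. We thus obtain smooth $(m-1)$-forms
	$\tau_j$ on $W$ with
	\[
		d\tau_j \to f_* \alpha \quad \text{in } L^2(\wedge^m W).
	\]

	We claim that $\alpha$ is exact on $f^{-1} W$. By Poincar\'e duality, it is
	enough to show that $\int \beta \wedge \alpha = 0$ for every closed
	$\beta \in C^\infty_c(\wedge^{n-m} f^{-1} W)$. Given $\beta$, let
	$E = f(\spt \beta)$, and fix $\psi \in C^\infty_c(W)$ with $\psi = 1$ near
	$E$.

	Suppose first that $n = 2m$. Then $f_* \beta$ is square integrable and
	vanishes outside $E$. By \eqref{eq:cov} and Lemma \ref{lem:push},
	\[
		\int_{f^{-1} W} \beta \wedge \alpha
		= \int_W f_* \beta \wedge f_* \alpha
		= \lim_{j \to \infty} \int_W f_* \beta \wedge d(\psi \tau_j) = 0.
	\]

	Suppose then that $n = 2m + 1$. Extend $\beta$ by zero, and write
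	$\beta = d\gamma$ for a smooth $m$-form $\gamma$ on $\R^n$. The Sobolev
	function $\psi \circ f$ has compact support in $f^{-1} W$ and equals $1$ on
	$\spt \beta$. We integrate by parts, apply \eqref{eq:cov}, and use that
	$f_* \gamma \in L^2(\wedge^m W)$, obtaining
	\begin{align*}
		\int_{f^{-1} W} \beta \wedge \alpha
		&= \int_{f^{-1} W} (\psi \circ f) \, d(\gamma \wedge \alpha)
		= -\int_{f^{-1} W} f^* d\psi \wedge \gamma \wedge \alpha\\
		&= -\int_W d\psi \wedge f_* \gamma \wedge f_* \alpha
		= \pm \lim_{j \to \infty}
			\int_W f_* \gamma \wedge d(d\psi \wedge \tau_j).
	\end{align*}
	The form $d\psi \wedge \tau_j$ has compact support in $W \setminus E$, and
	$\gamma$ is closed on $f^{-1}(W \setminus E)$. So the last integral is zero
	for every $j$, by Lemma \ref{lem:push} applied on $W \setminus E$.
\end{proof}

We next pass to the degrees above $m$. By a \emph{cell} we mean a homeomorphic
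image of a cube $[0,1]^d$, where $d \geq 0$.

\begin{lemma}\label{lem:cells}
	Let $i \geq m$, and let $C \subset \Omega'$ be either a cell or a
	homeomorphic image of $\S^d$ with $d > i$. Then
	$\cech^i(f^{-1} C) = \{0\}$.
\end{lemma}
\begin{proof}
	We use induction on $i$. The case $i = m$ follows from Lemma
	\ref{lem:middle}, so let $i > m$. For compact sets
	$C_1, C_2 \subset \Omega'$, we have the exact Mayer--Vietoris sequence
	\begin{multline}\label{eq:MV}
		\cech^{i-1}(f^{-1}(C_1 \cap C_2)) \to \cech^i(f^{-1}(C_1 \cup C_2))\\
		\to \cech^i(f^{-1} C_1) \oplus \cech^i(f^{-1} C_2).
	\end{multline}

	Let $C$ be a cell, and suppose that $a \in \cech^i(f^{-1} C)$ is non-zero.
	By Lemma \ref{lem:fibers}, $C$ is not a point. Halve the parametrizing cube
	across a longest edge. This splits $C$ into two cells $C_1$ and $C_2$ whose
	intersection is a cell. The first term of \eqref{eq:MV} vanishes by
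	induction, so $a$ remains non-zero on $f^{-1} C_1$ or on $f^{-1} C_2$.
	Repeating this, we find nested cells $D_j$ shrinking to a point $y$, with
	$a$ non-zero on every $f^{-1} D_j$. However, by Lemma \ref{lem:fibers}, a
	form representing $a$ is exact on a neighborhood of $f^{-1}\{y\}$. This
	neighborhood contains $f^{-1} D_j$ for large $j$, which is a contradiction.

	If $C$ is a $d$-sphere with $d > i$, let $C_1$ and $C_2$ be two opposite
	closed hemispheres. They are cells, so the last term of \eqref{eq:MV}
	vanishes. They meet in a sphere of dimension $d - 1 > i - 1$, so the first
	term vanishes by induction. Hence the middle term vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
	Let $U = f^{-1} B$, and suppose first that $k \geq m$. A smooth $k$-cycle
	in $U$ lies in $f^{-1} C$ for some closed ball $C \subset B$. By Lemma
	\ref{lem:cells}, every closed $k$-form on $U$ is exact near $f^{-1} C$, and
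	so has zero integral over the cycle. De Rham's theorem gives
	$H_k(U; \R) = \{0\}$.

	Suppose then that $1 \leq k < m$, so that $m \leq n-k-1 < n-1$. The set
	$X = f^{-1}(\partial B)$ is compact. By Alexander duality and Lemma
	\ref{lem:cells},
	\[
		H_k(\R^n \setminus X; \R) \cong \cech^{n-k-1}(X) = \{0\}.
	\]
	The set $U = (f^{-1} \overline{B}) \setminus X$ is both open and closed in
	$\R^n \setminus X$. Hence $H_k(U; \R)$ is a direct summand of the trivial
	space above.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:decide}]
	If $k = (n \pm 1)/2$, then $p(n,k) < 1$, and \eqref{eq:claim} fails by
	Theorem \ref{thm:example}. Otherwise $p(n,k) = (n-j)/j$, where $j = k+1$,
	$j = n/2$ or $j = n-k+1$, according to whether $k < n/2$, $k = n/2$ or
	$k > n/2$. In each case $j$ is an integer with $j \leq n/2$, so $j \leq m$.
	Hence $p(n,k) \geq (n-m)/m \geq n/(2m)$, and $n/(2m)$ is the exponent of
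	Theorem \ref{thm:main}.
\end{proof}

\section{The example with figure-eight fibers}

\begin{proof}[Proof of Theorem \ref{thm:example}]
	Let $T$ be the torus obtained from the square $[-1,1]^2$ by identifying
	opposite sides, and let $T_0 = T \setminus \{0\}$. The boundary of the
	square becomes a figure-eight $\Gamma = \Gamma_1 \cup \Gamma_2$, where the
	circles $\Gamma_1$ and $\Gamma_2$ cross transversally at one point. Define
	$\varphi \colon T_0 \to \R^2$ by
	\[
		\varphi(x) = \frac{1-t}{t^2} \, x,
		\qquad \text{where } t = \max(\abs{x_1}, \abs{x_2}).
	\]
	This map is locally Lipschitz and proper. It sends $\Gamma$ to $0$, and it
	maps $T_0 \setminus \Gamma$ bijectively onto $\R^2 \setminus \{0\}$. For a
	map of the form $x \mapsto g(t) x$, the Jacobian is $g(t) (t g(t))'$ almost
	everywhere. Thus $J_\varphi = -(1-t)/t^4$.

	Write $w = (w', w'') \in \R^k \times \R^{n-2-k}$, and define
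	$h \colon T_0 \times \R^{n-2} \to \R^2 \times \R^{n-2}$ by
	\[
		h(x, w) = \bigl(\varphi(x) + (3 - 3\abs{w'}, 0), \, w\bigr).
	\]
	This is $\varphi \times \id$ followed by a bilipschitz shear of $\R^n$ with
	Jacobian $1$. Hence $h$ is a locally Lipschitz proper surjection with
	Jacobian $J_\varphi$, and its fibers are points and figure-eights.

	A tubular neighborhood of a torus of revolution in $\R^3 \subset \R^n$ is
	diffeomorphic to $T \times \R^{n-2}$. We may therefore identify
	$T_0 \times \R^{n-2}$ with a domain $\Omega \subset \R^n$ by a
	diffeomorphism, whose orientation we choose so that $J_h > 0$ a.e. Then $h$
	has finite distortion, and locally $K_h$ is at most a constant multiple of
	$1/(1-t)$. Consequently $K_h \in L^p_\loc(\Omega)$ for every $p < 1$.

	Let $U = h^{-1} \B^n(0,2)$, and let $L \subset \R^k$ be an open ray from the
	origin. Consider the orientable submanifolds
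	\[
		Z = \Gamma_1 \times \S^{k-1} \times \{0\}
		\quad \text{and} \quad
		N = \Gamma_2 \times L \times \R^{n-2-k},
	\]
	which have dimensions $k$ and $n-k$. The manifold $Z$ is compact, and it
	lies in $U$ since $\abs{h} = 1$ on $Z$. On $\overline{N} \setminus N$ we
	have $\varphi(x) = 0$ and $w' = 0$, so $\abs{h} \geq 3$ there. Hence
	$N \cap U$ is closed in $U$. Finally, $Z$ and $N$ meet at exactly one point,
	and do so transversally. The Poincar\'e dual of $N \cap U$ is therefore
	represented by a closed $k$-form on $U$ with integral $\pm 1$ over $Z$. It
	follows that $H_k(U; \R) \neq \{0\}$.
\end{proof}

\begin{rem}
	The failure of \eqref{eq:claim} is not caused by the topology of $\Omega$.
	Inverse stereographic projection turns $\varphi$ into a Lipschitz map
	$\Phi \colon T \to \S^2$ with $\abs{J_\Phi}$ comparable to $1-t$. The
	formula
	\[
		(e^{i\pi x_1} \cos\theta, \, e^{i\pi x_2} \sin\theta)
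		\mapsto (\Phi(x) \sin 2\theta, \, \cos 2\theta),
		\qquad 0 \leq \theta \leq \pi/2,
	\]
	defines a monotone Lipschitz surjection $\S^3 \to \S^3$. Its Jacobian has
	constant sign and is comparable in size to $(1-t) \sin 2\theta$. As in
	Bing's map, two of the fibers are linked circles, joined by a family of
	figure-eights. Deleting a one-point fiber and its image, and choosing
	orientations, we get a proper monotone map $\R^3 \to \R^3$ with distortion
	in $L^p_\loc$ for every $p < 1$. The preimage of a small ball around the
	image of a circular fiber retracts onto that circle, so its first homology
	is non-trivial.
\end{rem}

\end{document}
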